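\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tan}{\mathscr{T}}
\newcommand{\Par}{\mathscr{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[Infinitesimal rigidity of characters]{Twisted traces and infinitesimal rigidity of modular characters of symmetric groups}
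\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-extension of a module over a finite group is a representation over the dual numbers, so it has a character with values in $\kk[\eps]$. We prove that for symmetric groups in odd characteristic this character is independent of $\eps$, whatever the module. The special case of irreducible modules is the Kleshchev--Martin conjecture, recently proved by Boehmler and Marczinzik. We also determine all first-order variations of characters of alternating groups in odd characteristic. This bounds the number of self-extensions of irreducible modules in each of their blocks, and shows that blocks of even weight have none. The main tool is a vanishing theorem for twisted traces on modules over truncated polynomial algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, let $\kk$ be a field of characteristic $p$, and let $\kk[\eps]$ be the ring of dual numbers, so that $\eps^2=0$. By a \emph{deformation} we mean a $\kk[\eps]G$-module $M$ which is free of finite rank over $\kk[\eps]$. Equivalently, $M$ is an extension of the $\kk G$-module $M/\eps M$ by itself. Taking traces over $\kk[\eps]$, we write
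$$
\tr(g\mid M)=\chi_M(g)+\eps f_M(g)\qquad(g\in G),
$$
and call the class function $f_M:G\to\kk$ the \emph{tangent character} of $M$. Let $\Tan(G)$ be the $\kk$-span of all tangent characters. Our aim is to compute $\Tan(G)$ for the symmetric groups $\Si_n$ and the alternating groups $\Al_n$ when $p$ is odd.

A self-extension of an absolutely irreducible module splits exactly when its tangent character is zero. Kleshchev and Martin conjectured in the 1980s that $\Ext^1_{\kk\Si_n}(L,L)=0$ for all irreducible $L$ if $p>2$. After partial results in \cite{KS,GKM,Mo}, the conjecture was proved by Boehmler and Marczinzik \cite{BM}. Brundan, Savage and Webster \cite{BSW} extended the proof to a family of cyclotomic KLR algebras. These arguments follow a minimal counterexample through the crystal graph, and so they are tied to irreducible modules. Reducible $\kk\Si_n$-modules do have non-split self-extensions. We show that none of these is visible to the character.

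\vspace{2mm}
\noindent{\bf Theorem A.}
{\em Let $p>2$. For every deformation $M$ of a $\kk\Si_n$-module and every $g\in\Si_n$, we have $\tr(g\mid M)\in\kk$. In other words, $\Tan(\Si_n)=0$.}
\vspace{2mm}

This is Theorem~\ref{TSym} below. Its proof uses no branching rules, blocks or Jucys--Murphy elements. Besides the Kleshchev--Martin conjecture, it implies for example that two $\Z_p\Si_n$-lattices with isomorphic reductions modulo $p$ have characters congruent modulo $p^2$, see Corollary~\ref{CCong}.

For alternating groups the answer is non-zero. If $\lambda$ is a partition of $n\geq 2$ into distinct odd parts, the permutations of cycle type $\lambda$ form two classes of $\Al_n$. Let $\delta_\lambda$ be the function equal to $1$ on one of them, to $-1$ on the other, and to $0$ elsewhere. Denote by $\Par_n$ the set of partitions of $n$ into distinct odd parts, \emph{exactly one} of which is divisible by $p$.

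\vspace{2mm}
\noindent{\bf Theorem B.}
{\em Let $\kk$ be algebraically closed of characteristic $p>2$, and let $n\geq2$.
\begin{enumerate}
\item[(i)] The set $\{\delta_\lambda\mid\lambda\in\Par_n\}$ is a basis of $\Tan(\Al_n)$.
\item[(ii)] Let $B$ be a block of $\kk\Al_n$ covered by the block of $\kk\Si_n$ with $p$-core $\gamma$ and weight $w$. The sum of $\dim\Ext^1_{\kk\Al_n}(L,L)$ over the irreducible $B$-modules $L$ is at most the number of self-conjugate partitions of $n$ which have $p$-core $\gamma$ and exactly one diagonal hook length divisible by $p$. In particular, the sum is zero if $w$ is even.
\end{enumerate}}
\vspace{2mm}

The two parts are proved as Theorem~\ref{TAlt} and Corollary~\ref{CBlock}. We make two limitations explicit. We do not know of Theorem A having been conjectured in print beyond its irreducible case, which is not new. Also, we do not decide which irreducible $\kk\Al_n$-modules in a block of odd weight have self-extensions.

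Both theorems come from a statement of linear algebra, valid over any field, which we establish in \S\ref{STwisted}.

\vspace{2mm}
\noindent{\bf Theorem C.}
{\em Let $M$ be a free $\kk[\eps]$-module of finite rank. Let $x_1,\dots,x_d$ be commuting endomorphisms of $M$ with $x_i^e=0$, and let $\varphi$ be an endomorphism with $\varphi x_i=x_{i+1}\varphi$, indices being taken modulo $d$. Then $\tr(x_1^j\varphi\mid M)=0$ for all $j>e/2$.}
\vspace{2mm}

This is Theorem~\ref{TTrace}. It is essential for us that $d$ may be divisible by $p$, since this is the case which handles cycles of length divisible by $p^2$. The proof writes the trace as a supertrace on a Koszul complex. The construction is related to trace formulas for matrix factorizations, see Remark~\ref{RLit}.

\section{Preliminaries}

\subsection{Basic notation}
Modules over groups are finite dimensional over $\kk$. Class functions on $G$ are extended linearly to the group algebra. For homogeneous maps between $\Z/2$-graded modules, we denote by $|a|$ the parity of $a$, and set $[a,b]:=ab-(-1)^{|a||b|}ba$. The \emph{supertrace} $\str(a)$ of an even endomorphism of a $\Z/2$-graded free module of finite rank is its trace on the even part minus its trace on the odd part. If $|a|=|b|$, then $\str(ab)=(-1)^{|a|}\str(ba)$.

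\subsection{Tangent characters}\label{SSTan}
Assume here that $p>0$. In a basis, a deformation has the form $\rho+\eps\rho'$, where $\rho$ is a representation of $\kk G$ and $\rho'$ is a linear map satisfying
\begin{equation}\label{EDer}
\rho'(xy)=\rho(x)\rho'(y)+\rho'(x)\rho(y)\qquad(x,y\in\kk G).
\end{equation}
Its tangent character is $\tr\rho'$. If $\rho$ affords $V$, then $\Ext^1_{\kk G}(V,V)$ is the space of solutions of (\ref{EDer}) modulo those of the form $x\mapsto \rho(x)a-a\rho(x)$. Thus we have a linear map $\Ext^1_{\kk G}(V,V)\to\Tan(G)$.

\begin{Lemma}\label{LBasic}
Let $G$ and $H$ be finite groups.
\begin{enumerate}
\item[(i)] Every $f\in\Tan(G)$ vanishes on the $p$-regular elements.
\item[(ii)] If $H\leq G$ and $f\in\Tan(H)$, then the function $\Ind_H^Gf:g\mapsto\sum f(y^{-1}gy)$, where the sum is over the cosets $yH$ fixed by $g$, lies in $\Tan(G)$.
\item[(iii)] If $f\in\Tan(G)$ and $V$ is a $\kk H$-module, then $(g,h)\mapsto f(g)\tr(h\mid V)$ lies in $\Tan(G\times H)$.
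\end{enumerate}
\end{Lemma}

\begin{proof}
For (i) we may assume that $\kk$ is algebraically closed. If $g$ is $p$-regular, the primitive idempotents of $\kk\langle g\rangle$ split a deformation into free $\kk[\eps]$-modules, on each of which $g$ acts by a scalar from $\kk$. Parts (ii) and (iii) are the trace formulas for an induced module and an outer tensor product.
\end{proof}

The next lemma is a first-order form of the well-known fact that deformations of absolutely irreducible representations are determined by their traces, see \cite{Ca}.

\begin{Lemma}\label{LInj}
Let $\kk$ be algebraically closed. The map $\bigoplus_L\Ext^1_{\kk G}(L,L)\to\Tan(G)$ is injective, where $L$ runs over the irreducible $\kk G$-modules up to isomorphism.
\end{Lemma}

\begin{proof}
Suppose that deformations $\rho_L+\eps\rho_L'$ satisfy $\sum_L\tr\rho'_L=0$. For $x$ in the radical of $\kk G$ and any $y\in\kk G$, equation (\ref{EDer}) gives $\sum_L\tr(\rho'_L(x)\rho_L(y))=0$. Since $\kk G$ maps onto $\prod_L\End_\kk(L)$, we get $\rho'_L(x)=0$ for all $L$. So the radical annihilates each of the given extensions, and they all split.
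\end{proof}

\subsection{Characters of alternating groups}\label{SSAlt}
We recall some classical facts from \cite[\S\S1.2, 2.5, 2.7, 6.1]{JK}. Let $n\geq2$. A class of even permutations in $\Si_n$ splits in $\Al_n$ if and only if its cycle type $\lambda$ has distinct odd parts. For such $\lambda$, let $\lambda^*$ be the self-conjugate partition whose diagonal hook lengths are the parts of $\lambda$. Every self-conjugate partition of $n$ arises in this way. By a theorem of Frobenius, the complex irreducible character $\chi^{\lambda^*}$ restricts to $\Al_n$ as a sum of two distinct irreducible characters $\chi_\pm^{\lambda^*}$, and
\begin{equation}\label{EFrob}
\chi_+^{\lambda^*}-\chi_-^{\lambda^*}=c_\lambda\delta_\lambda,\qquad\text{where } c_\lambda^2=\pm\lambda_1\lambda_2\cdots.
\end{equation}
Here $\delta_\lambda$ is regarded as a $\Z$-valued function. Two irreducible characters of $\Si_n$ lie in the same $p$-block if and only if their partitions have the same $p$-core. The weight of a partition equals the number of its hook lengths which are divisible by $p$.

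\section{Twisted traces}\label{STwisted}

In this section $\kk$ is an arbitrary field. Set
$$
S:=\kk[t_1,\dots,t_d],\qquad \m:=(t_1,\dots,t_d),\qquad S_\eps:=S\otimes\kk[\eps].
$$
Let $\sigma$ be the $\kk[\eps]$-algebra automorphism of $S_\eps$ given by $t_i\mapsto t_{i+1}$, with indices modulo $d$. An additive map $\psi$ between modules over $S$ or $S_\eps$ is \emph{semilinear} if $\psi(sv)=\sigma(s)\psi(v)$ for all scalars $s$.

\subsection{An invariant of twisted endomorphisms}
A \emph{complex} over $S$ or $S_\eps$ will mean a $\Z/2$-graded free module $C$ of finite rank with an odd linear endomorphism $D$ such that $D^2=0$. A \emph{chain map} is an even linear map commuting with the differentials. A \emph{twisted map} is an odd semilinear map anticommuting with the differentials.

A linear or semilinear map $a$ between complexes over $S_\eps$ induces a $\kk[\eps]$-linear map $a(0)$ between their reductions modulo $\m$. Fix homogeneous bases. If $a$ is linear, let $\dot a$ be the map between these reductions whose matrix is $\partial a/\partial t_1$ evaluated at $t_1=\dots=t_d=0$. Differentiating $D^2=0$, we get
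\begin{equation}\label{EDot}
D(0)\dot D+\dot DD(0)=0.
\end{equation}

\begin{Definition}
For a twisted endomorphism $\psi$ of a complex $(C,D)$ over $S_\eps$, we set
$$
\tau(C,\psi):=\str\big(\dot D\,\psi(0)\big)\in\kk[\eps].
$$
\end{Definition}

\begin{Lemma}\label{LInv}
Let $(C,D)$ and $(C',D')$ be complexes over $S_\eps$.
\begin{enumerate}
\item[(i)] If $w$ is an even semilinear endomorphism of $C$, then $\tau(C,[D,w])=0$.
\item[(ii)] If $a:C\to C'$ is a chain map and $\beta:C'\to C$ is a twisted map, then $\tau(C,\beta a)=\tau(C',a\beta)$. In particular, $\tau$ does not depend on the choice of basis.
\item[(iii)] If $a:C\to C'$ and $b:C'\to C$ are mutually inverse homotopy equivalences, then $\tau(C,\psi)=\tau(C',a\psi b)$ for every twisted endomorphism $\psi$ of $C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (\ref{EDot}), we have $\dot D\,[D(0),w(0)]=-[D(0),\dot Dw(0)]$, and this has supertrace zero. This proves (i). Differentiating $D'a=aD$ gives $\dot D'a(0)-a(0)\dot D=\dot aD(0)-D'(0)\dot a$. Hence
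$$
\tau(C',a\beta)-\tau(C,\beta a)=\str\big((\dot aD(0)-D'(0)\dot a)\beta(0)\big)=-\str\,[D'(0),\dot a\beta(0)]=0,
$$
which proves (ii). For (iii), write $1-ba=[D,s]$ with $s$ odd. Then $\psi-\psi ba=-[D,\psi s]$. So $\tau(C,\psi)=\tau(C,\psi ba)=\tau(C',a\psi b)$ by (i) and (ii).
\end{proof}

\subsection{Complexes built on resolutions}\label{SSRes}
Let $H$ be a finitely generated $\Z/2$-graded $S$-module. Consider a resolution
\begin{equation}\label{ERes}
0\longrightarrow F_N\stackrel{\partial}{\longrightarrow}\cdots\stackrel{\partial}{\longrightarrow}F_0\stackrel{\pi}{\longrightarrow}H\longrightarrow0
\end{equation}
by $\Z/2$-graded free modules of finite rank. We choose the parities so that $\pi$ is even and $\partial$ is odd. Put $F:=\bigoplus_jF_j$, with $\partial F_0=0$. An endomorphism of $F$ has \emph{degree $m$} if it maps each $F_j$ into $F_{j+m}$. Degree and parity are independent of each other. If $\hat y$ has degree $m$, we write
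$$
y=\hat y+(\text{lower terms})
$$
to say that $y-\hat y$ is a sum of maps of degrees less than $m$.

We will use the comparison theorem for resolutions. Let $z$ be a linear or semilinear endomorphism of $F$ of degree $m\geq0$, homogeneous for parity, with $[\partial,z]=0$. If $m=0$, suppose also that $z$ induces zero on $H$. Then
\begin{equation}\label{EComp}
z=[\partial,w]\quad\text{for some $w$ of degree $m+1$,}
\end{equation}
where $w$ has the opposite parity and is linear or semilinear according as $z$ is. Indeed, one defines $w$ on a basis of $F_j$ by induction on $j$, solving $\partial w(x)=z(x)\pm w(\partial x)$ by exactness of (\ref{ERes}).

The proofs of the following two lemmas are routine homological algebra, and we postpone them to \S\ref{SApp}. The first one replaces an arbitrary complex by a complex built on a resolution of its homology.

\begin{Lemma}\label{LModel}
Let $C$ be a complex over $S_\eps$, let $H$ be the homology of $C/\eps C$, and choose a resolution {\rm(\ref{ERes})}. There is a differential $D^0+\eps D^1$ on $F\otimes\kk[\eps]$ with $D^0=\partial+(\text{lower terms})$, and a homotopy equivalence $F\otimes\kk[\eps]\to C$ whose reduction modulo $\eps$ sends each $x\in F_0$ to a cycle of class $\pi(x)$.
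\end{Lemma}

We identify the homology of $(F,D^0)$ with $H$ by means of this equivalence. The second lemma allows us to prescribe the leading terms of maps.

\begin{Lemma}\label{LLead}
Let $y$ and $\hat y$ be odd endomorphisms of $F$, both linear or both semilinear. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\hat y$ has degree $0$, $[D^0,y]=0=[\partial,\hat y]$, and $y,\hat y$ induce the same map on $H$;
\item[(b)] $\hat y$ has degree $1$, and $[D^0,y]=[\partial,\hat y]+(\text{terms of negative degree})$.
\end{enumerate}
Then $y-[D^0,w]=\hat y+(\text{lower terms})$ for some even endomorphism $w$, which is linear or semilinear according as $y$ is.
\end{Lemma}

\subsection{Nilpotent twisted endomorphisms}

\begin{Proposition}\label{PNil}
Let $\psi$ be a twisted endomorphism of a complex $C$ over $S_\eps$. If $\psi$ acts nilpotently on the homology of $C/\eps C$, then $\tau(C,\psi)=0$.
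\end{Proposition}

\begin{proof}
Let $H$ be the homology of $C/\eps C$, and let $\nu:H\to H$ be the odd semilinear map induced by $\psi$. Let $\kappa:H\to H$ be the connecting map of the sequence
$$
0\to C/\eps C\stackrel{\eps}{\to} C\to C/\eps C\to0.
$$
If the differential of $C$ is written in a basis as $D^0+\eps D^1$, then $\kappa$ is induced by $D^1$. It is odd and linear, and $\kappa\nu=-\nu\kappa$. So the graded submodules $H^a:=\ker\nu^a$ form a filtration $0=H^0\subseteq\dots\subseteq H^r=H$ with
$$
\kappa H^a\subseteq H^a,\qquad \nu H^a\subseteq H^{a-1}.
$$

By Hilbert's syzygy theorem, each $H^a/H^{a-1}$ has a finite free resolution. By the horseshoe lemma, we may choose (\ref{ERes}) to have subcomplexes $0=F^0\subseteq\dots\subseteq F^r=F$ such that $F^a$ is a resolution of $H^a$, and each $F^a$ is spanned by a subset of one fixed homogeneous basis of $F$. We use this basis from now on.

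There are odd endomorphisms $\hat\kappa,\hat\nu,\hat h$ of $F$ with the following properties:
\begin{itemize}
\item $\hat\kappa$ is linear of degree $0$ and lifts $\kappa$, with $[\partial,\hat\kappa]=0$ and $\hat\kappa F^a\subseteq F^a$;
\item $\hat\nu$ is semilinear of degree $0$ and lifts $\nu$, with $[\partial,\hat\nu]=0$ and $\hat\nu F^a\subseteq F^{a-1}$;
\item $\hat h$ is semilinear of degree $1$, with $[\partial,\hat h]=-[\hat\kappa,\hat\nu]$ and $\hat hF^a\subseteq F^{a-1}$.
\end{itemize}
To construct $\hat\kappa$ and $\hat\nu$, lift as usual, one basis vector at a time. If $a$ is minimal such that the basis vector lies in $F^a$, choose its image inside the resolution $F^a$, respectively $F^{a-1}$. The map $[\hat\kappa,\hat\nu]$ then commutes with $\partial$, induces zero on $H$, and sends $F^a$ into $F^{a-1}$. So we obtain $\hat h$ as in (\ref{EComp}), again solving each equation inside $F^{a-1}$.

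By Lemmas~\ref{LModel} and \ref{LInv}(iii), we may assume that $C=F\otimes\kk[\eps]$, with differential $D=D^0+\eps D^1$ and $D^0=\partial+(\text{lower terms})$. The maps $\kappa$ and $\nu$ are unchanged. Write $\psi=\psi^0+\eps\psi^1$. We now make three adjustments. None of them changes $\tau$, by Lemma~\ref{LInv}.

First, conjugating $D$ and $\psi$ by $1+\eps w$, with $w$ even and linear, preserves $D^0$ and $\psi^0$, and replaces $D^1$ by $D^1-[D^0,w]$. By Lemma~\ref{LLead}(a), we may therefore assume that
$$
D^1=\hat\kappa+(\text{lower terms}).
$$
Second, we may replace $\psi$ by $\psi-[D,w]$, with $w$ even and semilinear. By Lemma~\ref{LLead}(a) again, we may assume that
$$
\psi^0=\hat\nu+(\text{lower terms}).
$$
The coefficient of $\eps$ in $[D,\psi]=0$ now reads
$$
[D^0,\psi^1]=-[D^1,\psi^0]=[\partial,\hat h]+(\text{terms of negative degree}).
$$
Third, replacing $\psi$ by $\psi-[D,\eps w]$ does not affect $\psi^0$. By Lemma~\ref{LLead}(b), we may assume that
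$$
\psi^1=\hat h+(\text{lower terms}).
$$

Only the degree $0$ component of $\dot D\psi(0)$ contributes to the supertrace. This component is
$$
\eps\big(\dot\partial\,\hat h(0)+\dot{\hat\kappa}\,\hat\nu(0)\big).
$$
With respect to the filtration by the $F^a$, the matrices of $\partial$ and $\hat\kappa$ are block triangular, and hence so are their derivatives. The matrices of $\hat h(0)$ and $\hat\nu(0)$ are strictly block triangular. So the supertrace is zero.
\end{proof}

\subsection{Truncated polynomial algebras}

\begin{Theorem}\label{TTrace}
Let $M$ be a free $\kk[\eps]$-module of finite rank, and let $x_1,\dots,x_d,\varphi\in\End_{\kk[\eps]}(M)$ satisfy
$$
x_ix_l=x_lx_i,\qquad x_i^e=0,\qquad \varphi x_i=x_{i+1}\varphi\qquad(i,l\in\Z/d).
$$
Then $\tr(x_1^j\varphi\mid M)=0$ for all $j>e/2$.
\end{Theorem}

\begin{proof}
We may assume that $j<e$. Put $m:=e-j$, so that $0<m<j$. Let $\Lambda$ be the exterior algebra over $\kk$ on odd generators $\omega_1,\dots,\omega_d$. Denote by $\theta_i$ the left multiplication by $\omega_i$, and by $\iota_i$ the corresponding contraction. These operators square to zero and anticommute, except that $[\iota_i,\theta_i]=1$.

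On the free $S_\eps$-module $C:=S\otimes\Lambda\otimes M$, with parity coming from $\Lambda$, define
$$
D:=\sum_{i=1}^d\big(x_i^m\iota_i+t_ix_i^j\theta_i\big),\qquad
\eta_i:=\iota_i-t_ix_i^{j-m}\theta_i.
$$
Then $D^2=\sum_it_ix_i^e=0$, and
$$
[D,\eta_i]=-t_ix_i^j+t_ix_i^j=0,\qquad \eta_i^2=-t_ix_i^{j-m},\qquad \eta_i\eta_l=-\eta_l\eta_i\quad(i\neq l).
$$
As $j>m$, we have $\eta_i^{2e}=0$.

Let $\sigma_\Lambda$ be the automorphism of $\Lambda$ with $\omega_i\mapsto\omega_{i+1}$, and set $\Phi:=\sigma\otimes\sigma_\Lambda\otimes\varphi$. This map is even and semilinear, it commutes with $D$, and $\Phi\eta_i=\eta_{i+1}\Phi$. Therefore $\psi:=\eta_1\Phi$ is a twisted endomorphism of $C$. It is nilpotent, since
$$
\psi^{2ed}=(\eta_1\eta_2\cdots\eta_d)^{2e}\,\Phi^{2ed}=0.
$$
By Proposition~\ref{PNil}, $\tau(C,\psi)=0$.

On the other hand, $\dot D=x_1^j\theta_1$ and $\psi(0)=\iota_1\sigma_\Lambda\otimes\varphi$. Thus
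$$
\tau(C,\psi)=\str(\theta_1\iota_1\sigma_\Lambda\mid\Lambda)\,\tr(x_1^j\varphi\mid M).
$$
The operator $\theta_1\iota_1$ is the projection onto the monomials containing $\omega_1$. The map $\sigma_\Lambda$ permutes monomials up to sign, and the only monomial containing $\omega_1$ whose span it preserves is $\omega_1\cdots\omega_d$. So the first factor equals $(-1)^d(-1)^{d-1}=-1$, and the theorem follows.
\end{proof}

\begin{Remark}
The bound on $j$ cannot be relaxed in general. Let $d=1$, $\varphi=1$, and $M=\kk[\eps][x]/(x^j-\eps)$. Then $x^{2j}=0$ on $M$, while $\tr(x^j\mid M)=j\eps$.
\end{Remark}

\begin{Remark}\label{RLit}
The complex in the proof of Theorem~\ref{TTrace} is a Koszul matrix factorization \cite{Ei} of $\sum_it_ix_i^e$, tensored with $M$. Supertraces of an endomorphism against derivatives of the differential are familiar from the Kapustin--Li formula \cite{KL}, and from the boundary-bulk map of Polishchuk and Vaintrob \cite{PV}, who also treat twisting by a group element. The invariant $\tau$ is modelled on these. Lemma~\ref{LModel} is a $\Z/2$-graded version of the Eilenberg--Moore resolution, and compare the free flag resolutions of differential modules in \cite{ABI,BE}. The use of traces to exclude self-extensions also appears, in a different setting, in the proof of the strong no loop conjecture \cite{ILP}.
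\end{Remark}

\section{Symmetric groups}

For the rest of the paper we assume that $p>2$.

\subsection{A relation for arbitrary finite groups}

\begin{Proposition}\label{PRel}
Let $G$ be a finite group and $u,h\in G$. Suppose that $u^p=1$ and that the elements $h^iuh^{-i}$, for $i\in\Z$, commute with each other. Then
$$
\sum_{a=0}^{p-1}f(u^ah)=0\qquad\text{for all } f\in\Tan(G).
$$
\end{Proposition}

\begin{proof}
Let $M$ be a deformation and let $d$ be the order of $h$. The operators $x_i:=h^{i-1}uh^{1-i}-1$ and $\varphi:=h$ satisfy the hypotheses of Theorem~\ref{TTrace} with $e=p$. As $p-1>p/2$, we get $\tr(x_1^{p-1}h\mid M)=0$. It remains to note that $(u-1)^{p-1}=1+u+\dots+u^{p-1}$ in characteristic $p$.
\end{proof}

\subsection{Proof of Theorem A}\label{SSSym}
For $d\geq1$, consider the following permutations of the set $\Z/p\times\Z/d$, where $a\in(\Z/p)^\times$:
$$
u_d(x,i):=\begin{cases}(x+1,i)&\text{if } i=0,\\ (x,i)&\text{if } i\neq0,\end{cases}\qquad
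c_d(x,i):=(x,i+1),\qquad m_{a,d}(x,i):=(ax,i).
$$
They have these properties:
\begin{enumerate}
\item[(P1)] The conjugates of $u_d$ by powers of $c_d$ are $p$-cycles, any two of which are equal or disjoint.
\item[(P2)] The permutation $c_d$ has $p$ cycles of length $d$. For $a\neq0$, the permutation $u_d^ac_d$ is a single cycle of length $pd$, since it permutes the sets $\Z/p\times\{i\}$ cyclically and its $d$th power is $(x,i)\mapsto(x+a,i)$.
\item[(P3)] The permutation $m_{a,d}$ commutes with $c_d$, conjugates $u_d$ to $u_d^a$, and has sign $\sgn(m_{a,1})^d$.
\end{enumerate}

\begin{Theorem}\label{TSym}
We have $\Tan(\Si_n)=0$.
\end{Theorem}

\begin{proof}
Let $f\in\Tan(\Si_n)$. We show that $f(g)=0$ by downward induction on the number of cycles of $g$. By Lemma~\ref{LBasic}(i), we may assume that $g$ has a cycle of length $pd$ for some $d$. Identify the support of this cycle with $\Z/p\times\Z/d$, and let $g'$ be the product of the remaining cycles of $g$. Put $u:=u_d$ and $h:=c_dg'$.

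By (P1), Proposition~\ref{PRel} applies to $u$ and $h$. By (P2), each $u^ah$ with $a\neq0$ is conjugate to $g$. Hence $f(h)+(p-1)f(g)=0$, that is, $f(g)=f(h)$. But $h$ has $p-1$ more cycles than $g$, so $f(h)=0$.
\end{proof}

Over an algebraically closed field, Theorem~\ref{TSym} and Lemma~\ref{LInj} give $\Ext^1_{\kk\Si_n}(L,L)=0$ for all irreducible $L$, recovering the theorem of \cite{BM}. The next consequence needs no irreducibility.

\begin{Corollary}\label{CCong}
Let $R$ be a commutative local ring with maximal ideal $\mathfrak n$ and residue field $\kk$, and let $I\subseteq\mathfrak n$ be an ideal. If two representations $\rho_1,\rho_2:\Si_n\to GL_N(R)$ are congruent modulo $I$, then their characters are congruent modulo $\mathfrak nI$.
\end{Corollary}

\begin{proof}
Let $\rho$ be the common reduction of $\rho_1$ and $\rho_2$ modulo $\mathfrak n$. Let $\ell:I/\mathfrak nI\to\kk$ be a linear function, and let $\rho'(g)$ be obtained by applying $\ell$ to the entries of $\rho_2(g)-\rho_1(g)$. Since $I^2\subseteq\mathfrak nI$, the map $\rho'$ satisfies (\ref{EDer}). By Theorem~\ref{TSym}, we have $\ell(\tr\rho_2(g)-\tr\rho_1(g))=0$. As $\ell$ is arbitrary, the result follows.
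\end{proof}

\begin{Remark}
Theorem~\ref{TSym} fails for $p=2$ and every $n\geq2$. One may let the odd permutations act on $\kk[\eps]$ by $1+\eps$.
\end{Remark}

\section{Alternating groups}

In this section $\kk$ is algebraically closed and $n\geq2$.

\subsection{The support of a tangent character}

\begin{Lemma}\label{LUpper}
The space $\Tan(\Al_n)$ is contained in the span of $\{\delta_\lambda\mid\lambda\in\Par_n\}$.
\end{Lemma}

\begin{proof}
Let $f\in\Tan(\Al_n)$. By Lemma~\ref{LBasic}(ii) and Theorem~\ref{TSym}, we have $\Ind_{\Al_n}^{\Si_n}f=0$. So $f(ygy^{-1})=-f(g)$ for all $g\in\Al_n$ and all odd $y\in\Si_n$. As $p\neq 2$, it follows that $f$ is a linear combination of the functions $\delta_\lambda$ for partitions $\lambda$ with distinct odd parts. By Lemma~\ref{LBasic}(i), only partitions with a part divisible by $p$ can occur.

Suppose that $\lambda$ has two such parts $pd$ and $pd'$. Choose disjoint subsets of $\{1,\dots,n\}$ of these sizes, and identify them with $\Z/p\times\Z/d$ and $\Z/p\times\Z/d'$. Let $g'$ be a permutation of the remaining points whose cycle lengths are the remaining parts of $\lambda$. In the notation of \S\ref{SSSym}, put
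$$
u:=u_du_{d'},\qquad h:=c_dc_{d'}g'.
$$
Both have odd order, so they lie in $\Al_n$. By (P1), Proposition~\ref{PRel} applies to them. By (P2), $uh$ has cycle type $\lambda$, while $h$ has a repeated cycle length, so that $f(h)=0$.

Since $d$ and $d'$ are both odd, (P3) shows that $m_{a,d}m_{a,d'}$ is an even permutation which conjugates $uh$ to $u^ah$. Therefore $(p-1)f(uh)=0$, and $\delta_\lambda$ does not occur in $f$.
\end{proof}

\subsection{Deformations from hook modules}

\begin{Lemma}\label{LHook}
If $m$ is odd and divisible by $p$, then $\delta_{(m)}\in\Tan(\Al_m)$.
\end{Lemma}

\begin{proof}
Write $m=2r+1$. Let $P$ be the natural permutation module over the local ring $\Z_{(p)}$, with basis $e_1,\dots,e_m$, and put $v:=e_1+\dots+e_m$. Let $A\subset P$ be the kernel of the linear function sending every $e_i$ to $1$, and let $\iota$ be the contraction with this function on $\bigwedge P$. Set
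$$
X:=\textstyle\bigwedge^rA=\ker\iota\cap\bigwedge^rP.
$$
The character of $X$ is the irreducible character of the hook $(r+1,1^r)=(m)^*$.

Let $*$ be the Hodge star on $\bigwedge P$ for the basis $e_1,\dots,e_m$. It is bijective and commutes with each $g\in\Si_m$ up to the factor $\sgn(g)$. Moreover, $*(v\wedge *y)=\pm\iota(y)$, with a sign depending only on the degree of $y$. Hence $J(x):=*(v\wedge x)$ defines an $\Al_m$-endomorphism of $X$, and
$$
J^2(x)=\pm\iota(v\wedge x)=\pm mx\qquad(x\in X).
$$
So $X$ is a module over the local ring $R:=\Z_{(p)}[J]/(J^2\mp m)$. Since $p$ divides $m$, we have $R\otimes\kk\cong\kk[\eps]$, with $J$ mapping to $\eps$.

The image of $v$ in $P\otimes\kk$ is a non-zero vector of $A\otimes\kk$. So the rank of $J$ on $X\otimes\kk$ equals the rank of $x\mapsto v\wedge x$ on $\bigwedge^r(A\otimes\kk)$, which is $\binom{2r-1}{r}=\frac12\binom{2r}{r}$. By Nakayama's lemma, $X$ is generated over $R$ by $\frac12\binom{2r}{r}$ elements. Comparing ranks over $\Z_{(p)}$, we see that $X$ is free over $R$. In particular, $X\otimes\kk$ is a deformation.

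For $g\in\Al_m$, write the trace of $g$ on $X$ over $R$ as $\alpha(g)+\beta(g)J$, with $\alpha(g),\beta(g)\in\Z_{(p)}$. Let $c\in\mathbb C$ be a square root of the scalar $J^2$. The two eigenspaces of $J$ on $X\otimes\mathbb C$ have characters $\alpha\pm c\beta$, and these must be the two constituents $\chi_\pm^{(m)^*}$. By (\ref{EFrob}), we get $2c\beta=\pm c_{(m)}\delta_{(m)}$. As $|c|=|c_{(m)}|=\sqrt m$ and $\beta$ is rational, we conclude that $\beta=\pm\frac12\delta_{(m)}$. The reduction of $\beta$ modulo $p$ is the tangent character of $X\otimes\kk$.
\end{proof}

\subsection{Proof of Theorem B}

\begin{Theorem}\label{TAlt}
The set $\{\delta_\lambda\mid\lambda\in\Par_n\}$ is a basis of $\Tan(\Al_n)$.
\end{Theorem}

\begin{proof}
These functions have disjoint supports. By Lemma~\ref{LUpper}, it suffices to show that $\delta_\lambda\in\Tan(\Al_n)$ for each $\lambda\in\Par_n$. Let $m$ be the part of $\lambda$ divisible by $p$, and put $K:=\Al_m\times\Al_{n-m}$. Take $g=(g_1,g_2)\in K$ of cycle type $\lambda$, with $g_1$ an $m$-cycle. Let $\xi$ be the indicator function of the $\Al_{n-m}$-class of $g_2$.

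The centralizer of $g_2$ has order prime to $p$. Hence $\xi(x)$ depends only on the $p$-regular part of $x$. By Brauer's theorem, the trace functions of the irreducible $\kk\Al_{n-m}$-modules span the class functions with this property. So Lemmas~\ref{LHook} and \ref{LBasic}(ii),(iii) show that
$$
f:=\Ind_K^{\Al_n}(\delta_{(m)}\boxtimes\xi)\in\Tan(\Al_n).
$$
The function $f$ is supported on the permutations of cycle type $\lambda$, so it is a multiple of $\delta_\lambda$ by Lemma~\ref{LUpper}.

If a coset $yK$ contributes to $f(g)$, then $y$ preserves $\{1,\dots,m\}$, because $g$ has only one cycle of length $m$. So $y=(y_1,y_2)\in\Si_m\times\Si_{n-m}$, with $y_1$ and $y_2$ of the same sign. If $y_2$ is odd, then $y_2^{-1}g_2y_2$ is not $\Al_{n-m}$-conjugate to $g_2$, and the contribution is zero. Thus $f(g)=\delta_{(m)}(g_1)\neq0$.
\end{proof}

\begin{Corollary}\label{CBlock}
Let $B$ be a block of $\kk\Al_n$ covered by the block of $\kk\Si_n$ with $p$-core $\gamma$ and weight $w$. Then
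$$
\sum_{L}\dim\Ext^1_{\kk\Al_n}(L,L)\ \leq\ \#\{\lambda\in\Par_n\mid\lambda^*\text{ has $p$-core }\gamma\},
$$
where $L$ runs over the irreducible $B$-modules. The right hand side is zero unless $\gamma$ is self-conjugate and $w$ is odd.
\end{Corollary}

\begin{proof}
Let $\gamma'$ be the conjugate of $\gamma$. Let $b\in\Z_p\Si_n$ be the sum of the block idempotents whose cores lie in the set $\{\gamma,\gamma'\}$. It is fixed by the twist with the sign character, so it lies in $\Z_p\Al_n$. It acts as the identity on $B$-modules. Thus the tangent character $f$ of a self-extension of a $B$-module satisfies $f(bx)=f(x)$ for all $x\in\Al_n$.

Let $\lambda\in\Par_n$. The $p$-core of $\lambda^*$ is self-conjugate. So $\chi_\pm^{\lambda^*}(bx)$ equals $\chi_\pm^{\lambda^*}(x)$ if this core is $\gamma$, and equals zero otherwise. By (\ref{EFrob}), the same holds for the $\Z$-valued function $\delta_\lambda$, and hence for its reduction modulo $p$. By Theorem~\ref{TAlt}, $f$ lies in the span of those $\delta_\lambda$ for which $\lambda^*$ has $p$-core $\gamma$. The inequality now follows from Lemma~\ref{LInj}.

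Finally, the off-diagonal hooks of $\lambda^*$ come in pairs of equal length, and exactly one of its diagonal hook lengths is divisible by $p$. So $\lambda^*$ has odd weight.
\end{proof}

\begin{Remark}
A standard source of self-extensions is a pair of lifts of one module to characteristic zero, such as two Galois conjugate lifts; see for example \cite[\S7]{GHT}. One might therefore expect Theorem~\ref{TSym} to follow from the fact that each permutation is conjugate to all generators of the cyclic group it generates. This property of an element does not force tangent characters to vanish on it. By (\ref{EFrob}), whose sign is $(-1)^{(m-1)/2}$ for $\lambda=(m)$, all characters of $\Al_{p^2}$ are rational on the $p^2$-cycles. Nevertheless $\delta_{(p^2)}\in\Tan(\Al_{p^2})$.
\end{Remark}

\section{Appendix}\label{SApp}

Here we supply the two proofs postponed from \S\ref{SSRes}.

\begin{proof}[Proof of Lemma~\ref{LModel}]
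Put $\bar C:=C/\eps C$. Using a basis, write $C=\bar C\otimes\kk[\eps]$, with differential $E^0+\eps E^1$.

We first work modulo $\eps$. Set $K_{-1}:=H$, $K_0:=\ker\pi$, and $K_j:=\ker(\partial:F_j\to F_{j-1})$ for $j\geq1$. Let $Y_{-1}$ be $\bar C$ with the opposite parity and with differential $-E^0$. Its homology is $K_{-1}$ with the opposite parity. For $j\geq0$ we construct a complex $Y_j=Y_{j-1}\oplus F_j$, containing $Y_{j-1}$ as a subcomplex, such that the projection to $F_j$ identifies the homology of $Y_j$ with $K_j$.

Suppose that $Y_{j-1}$ has been constructed. The resolution gives an odd surjection from $F_j$ onto the homology of $Y_{j-1}$. Lift it to an odd linear map from $F_j$ to the cycles of $Y_{j-1}$, and take this map as the differential on $F_j$. The given surjection is then the connecting map of the sequence $0\to Y_{j-1}\to Y_j\to F_j\to0$, in which $F_j$ has zero differential. So the homology of $Y_j$ is $K_j$, as required. For $j\geq1$, the component $F_j\to F_{j-1}$ of the differential is $\partial$.

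The complex $Y:=Y_N=Y_{-1}\oplus F$ is acyclic, and its differential has the form
$$
\begin{pmatrix}-E^0&b\\0&D^0\end{pmatrix},\qquad D^0=\partial+(\text{lower terms}).
$$
Thus $(D^0)^2=0$, and $Y$ is the cone of a chain map $b:(F,D^0)\to\bar C$. By construction, $b$ sends $x\in F_0$ to a cycle of class $\pi(x)$. Up to parity, the module $Z$ of cycles of $Y$ fits into an exact sequence $0\to Z\to Y\to Z\to0$. So $Z$ is a syzygy of arbitrarily high order. As $S$ has finite global dimension, $Z$ is projective. Hence $Y$ is contractible and $b$ is a homotopy equivalence.

Now choose a chain map $a:\bar C\to F$ and an odd linear map $s$ with $1-ba=[E^0,s]$. Define
$$
D^1:=aE^1b,\qquad b_\eps:=b-\eps\,sE^1b.
$$
Since $[E^0,E^1]=0$, we have $[D^0,D^1]=0$, so $D^0+\eps D^1$ is a differential. Using $E^1bD^0=-E^0E^1b$, we compute
$$
(E^0+\eps E^1)b_\eps-b_\eps(D^0+\eps D^1)=\eps\,(1-ba-E^0s-sE^0)E^1b=0.
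$$
So $b_\eps$ is a chain map. Let $Q$ be the differential of its cone, and let $q$ be a lift of a contracting homotopy of $Y$. Then $[Q,q]$ is a chain map congruent to $1$ modulo $\eps$. It is therefore invertible, and $q[Q,q]^{-1}$ is a contracting homotopy of the cone. Hence $b_\eps$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LLead}]
Let $m\in\{0,1\}$ be the degree of $\hat y$, and denote by $y_l$ the degree $l$ component of $y$. Replacing $y$ by $y-[D^0,w]$ does not change $[D^0,y]$. In case (a), it does not change the map induced on $H$ either.

Let $l$ be maximal with $y_l\neq0$, and suppose that $l>m$. The degree $l-1$ component of $[D^0,y]$ is $[\partial,y_l]$, and it is zero by hypothesis. By (\ref{EComp}), $y_l=[\partial,w]$ for some even $w$ of degree $l+1$. Then all components of $y-[D^0,w]$ have degree less than $l$. Repeating this step, we may assume that $y$ has no component of degree greater than $m$.

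Comparing components of degree $m-1$ in the hypothesis, we get $[\partial,y_m-\hat y]=0$. In case (a), the maps $y$ and $y_0$ agree on $F_0$, so $y_0-\hat y$ induces zero on $H$. In both cases, (\ref{EComp}) gives $y_m-\hat y=[\partial,w]$ with $w$ even of degree $m+1$. Then $y-[D^0,w]=\hat y+(\text{lower terms})$.
\end{proof}

\begin{thebibliography}{GKM}

\bibitem[ABI]{ABI} L.~L. Avramov, R.-O. Buchweitz and S. Iyengar, Class and rank of differential modules, {\em Invent. Math.} {\bf 169} (2007), 1--35.

\bibitem[BM]{BM} B. Boehmler and R. Marczinzik, proof of the Kleshchev--Martin conjecture, preprint posted on Hexagon, December 13, 2026 (cited after \cite{BSW}).

\bibitem[BE]{BE} M.~K. Brown and D. Erman, Minimal free resolutions of differential modules, {\em Trans. Amer. Math. Soc.} {\bf 375} (2022), 7509--7528.

\bibitem[BSW]{BSW} J. Brundan, A. Savage and B. Webster, Kleshchev--Martin conjecture for cyclotomic KLR algebras of affine type A, arXiv:2612.41395.

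\bibitem[Ca]{Ca} H. Carayol, Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet, {\em Contemp. Math.} {\bf 165} (1994), 213--237.

\bibitem[Ei]{Ei} D. Eisenbud, Homological algebra on a complete intersection, with an application to group representations, {\em Trans. Amer. Math. Soc.} {\bf 260} (1980), 35--64.

\bibitem[GKM]{GKM} H. Geranios, A. Kleshchev and L. Morotti, On self-extensions of irreducible modules over symmetric groups, {\em Trans. Amer. Math. Soc.} {\bf 375} (2022), 2627--2676.

\bibitem[GHT]{GHT} R. Guralnick, F. Herzig and P.~H. Tiep, Adequate groups of low degree, {\em Algebra Number Theory} {\bf 9} (2015), 77--147.

\bibitem[ILP]{ILP} K. Igusa, S. Liu and C. Paquette, A proof of the strong no loop conjecture, {\em Adv. Math.} {\bf 228} (2011), 2731--2742.

\bibitem[JK]{JK} G. James and A. Kerber, {\em The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

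\bibitem[KL]{KL} A. Kapustin and Y. Li, Topological correlators in Landau--Ginzburg models with boundaries, {\em Adv. Theor. Math. Phys.} {\bf 7} (2003), 727--749.

\bibitem[KS]{KS} A. Kleshchev and J. Sheth, On extensions of simple modules over symmetric and algebraic groups, {\em J. Algebra} {\bf 221} (1999), 705--722.

\bibitem[Mo]{Mo} L. Morotti, On self-extensions of irreducible modules over symmetric groups, II, arXiv:2505.18316.

\bibitem[PV]{PV} A. Polishchuk and A. Vaintrob, Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations, {\em Duke Math. J.} {\bf 161} (2012), 1863--1926.

\end{thebibliography}

\end{document}
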